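\documentclass[]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\grp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[CM algebraic tori via Hilbert's Theorem 90]{Class numbers and Tamagawa
numbers of CM algebraic tori via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
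We give a short proof of the formulas of Guo, Sheu and Yu for the Tamagawa
number and the class number of a CM algebraic torus over $\Q$. It rests on
Hilbert's Theorem 90, the Hasse norm theorem and the analytic class number
formula, and uses none of the theorems of Ono and Shyr on isogenies and
cohomology of tori. We also show that class field theory can be avoided
altogether.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an algebraic torus over $\Q$, and let $\A$ and $\A_f$ be the rings of
adeles and finite adeles of $\Q$. Write $G(\Z_p)$ for the maximal compact
subgroup of $G(\Q_p)$ and put $U_G:=\prod_p G(\Z_p)$. The class number $h(G)$ is
the order of
\[ \Cl(G):=G(\A_f)/G(\Q)U_G . \]
It was studied by Ono \cite{ono61,ono63} together with a second invariant, the
Tamagawa number $\tau(G)$. Ono expressed $\tau(G)$ through Galois cohomology and
determined its behaviour in exact sequences, and Shyr \cite{shyr} compared the
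class numbers of isogenous tori. Class number formulas for norm one tori were
later given by Ono \cite{ono87}, Sasaki \cite{sasaki}, Katayama \cite{katayama},
Morishita \cite{morishita}, Tran \cite{tran}, and Hung and Yu \cite{hung-yu}.

This paper concerns CM tori. Let $K=K_1\times\dots\times K_r$ be a product of CM
fields, with complex conjugation $x\mapsto\bar x$, fixed algebra $K^+$ and norm
$N(x)=x\bar x$. For a product $E$ of number fields, let $O_E$ be its maximal
order, $h_E$ the product of the class numbers of its factors, and
$T^E:=R_{E/\Q}\Gm$. Define subtori of $T^K$ by
\[ T^K_1:=\ker\bigl(N:T^K\to T^{K^+}\bigr),\qquad T^{K,\Q}:=N^{-1}(\Gm), \]
where $\Gm\subset T^{K^+}$ is the torus of scalars. Let $t$ be the number of
prime ideals of $K^+$ that ramify in $K$, and $S$ the set of rational primes
below them. Let $\mu_K$ be the torsion subgroup of $O_K^\times$, and put
\[ Q:=[O_K^\times:\mu_KO_{K^+}^\times],\qquad
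   e_{T,p}:=[\Z_p^\times:N(T^{K,\Q}(\Z_p))],\qquad
   n_K:=[\A^\times:N(T^{K,\Q}(\A))\,\Q^\times]. \]
Thus $Q$ is the product of the Hasse unit indices of the $K_i$. The following is
the main theorem of Guo, Sheu and Yu \cite[Theorem 1.1]{gsy}.

\begin{thm}\label{main}
For every CM algebra $K$ with $r$ components, the following hold.
\begin{enumerate}
\item[(1)] $\displaystyle \tau(T^{K,\Q})=\frac{2^r}{n_K}$.
\smallskip
\item[(2)] $\displaystyle h(T^{K,\Q})
 =\frac{\prod_{p\in S}e_{T,p}}{n_K}\cdot h(T^K_1)
 =\frac{\prod_{p\in S}e_{T,p}}{n_K}\cdot\frac{h_K}{h_{K^+}}\cdot
  \frac{1}{2^{t-r}Q}$.
\end{enumerate}
\end{thm}

The first proof in \cite{gsy} combines Ono's theorem on exact sequences with
Shyr's isogeny formula, and evaluates the $q$-symbols of an isogeny at every
place. A second proof \cite[Section 4.3]{gsy} is much shorter, but it computes
only the ratio $h(T^{K,\Q})/h(T^K_1)$. The values of $\tau(T^K_1)$ and
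$h(T^K_1)$ are quoted in \cite{gsy} from \cite{ono66} and \cite{shyr}. Among the
later treatments of $h(T^K_1)$, those of \cite{sasaki,hung-yu} are the most
elementary. They study the kernel of the norm map, and so involve local and
global norm indices and a Tate--Shafarevich group, which must then be evaluated.
Liang, Oki, Yang and Yu \cite{loyy} compute $\tau(T^{K,\Q})$ from Ono's
cohomological formula and Poitou--Tate duality.

We treat $T^K_1$ as a \emph{quotient} of $T^K$, through the map
$x\mapsto x/\bar x$. This map is surjective on rational points and on adelic
points, so no norm index and no Tate--Shafarevich group appears. Part (1) then
follows from Fubini's theorem, and the factor $2^r$ comes from rescaling a cube
in $\R^r$. Part (2) follows by taking orders in two explicit exact sequences of
finite groups. Nothing is computed at a ramified prime beyond its ideal
factorization, and the prime $2$ needs no separate treatment.

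The individual ideas have earlier sources, and the contribution here is to
assemble them into a direct proof of the whole theorem. The use of
$x\mapsto x/\bar x$ to find the Tamagawa number of a quadratic norm one torus
goes back at least to Weil \cite{weil}, and Lemma~\ref{fubini} is the
integration formula that underlies \cite[Section 4]{ono63}. The passage from
ideals modulo ambiguous ideals to ideals of norm one occurs in Shimura's work on
hermitian lattices \cite{shimura} (see \cite[Section 4]{kirschmer}, and
\cite{howard} for imaginary quadratic fields). The count of ambiguous ideals in
Lemma~\ref{classT1} is the elementary part of Chevalley's ambiguous class number
formula, as presented by Lemmermeyer \cite{lemmermeyer}. Lemma~\ref{classT} is a
shortened form of the second proof in \cite{gsy}.

Section~\ref{sec:tam} fixes the measures and proves the integration formula.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}, where the only input
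from class field theory is the Hasse norm theorem. Section~\ref{sec:norm}, which
a reader who accepts that theorem can skip, derives the case we use from the
same integration formula.

\section{Tamagawa measures on algebraic tori}\label{sec:tam}

We use Ono's definition \cite{ono61}, as does \cite[Section 2]{gsy}. Let $G$ be
a torus over $\Q$ with character group $\widehat G$, and let $\xi_1,\dots,\xi_a$
be a basis of the characters defined over $\Q$. Let $L(s,G)=\prod_pL_p(s,G)$ be
the Artin $L$-function of $\widehat G\otimes\C$, and put
$\rho(G):=\lim_{s\to1}(s-1)^aL(s,G)$. A nonzero invariant form $\omega$ of top
degree on $G$ gives a Haar measure $\omega_v$ on each $G(\Q_v)$. The Tamagawa
measure on $G(\A)$ is
\[ \rho(G)^{-1}\,\omega_\infty\prod_pL_p(1,G)\,\omega_p . \]
It is independent of $\omega$, and for almost all $p$ its factor at $p$ gives
$G(\Z_p)$ mass one. Discrete subgroups carry the counting measure, so
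$C_G:=G(\A)/G(\Q)$ inherits a measure. Put
\[ \ell_G:C_G\to\R^a,\qquad
   x\mapsto(\log\|\xi_1(x)\|,\dots,\log\|\xi_a(x)\|). \]
The definition of $\tau(G)$ says that the image of this measure under $\ell_G$
is $\tau(G)$ times Lebesgue measure:
\begin{equation}\label{eq:tau}
 \vol\bigl(\ell_G^{-1}(B)\bigr)=\tau(G)\vol(B)
 \qquad\text{for Borel sets }B\subset\R^a .
\end{equation}

For $G=T^E$ we write $C_E$ and $\ell_E$. Here $C_E$ is the idele class group,
and we take for the $\xi_j$ the norms to $\Q$ of the factors of $E$. The
analytic class number formula for these factors is the statement
\begin{equation}\label{eq:cnf}
 \tau(T^E)=1;
\end{equation}
see \cite[Theorem 3.5.1]{ono61} or \cite[Theorems 4.3.2 and 4.4.1]{tate}.

\begin{lemma}\label{fubini}
Let $1\to G'\to G\xrightarrow{\pi}G''\to1$ be an exact sequence of tori over
$\Q$ with $\pi(G(\Z_p))=G''(\Z_p)$ for almost all $p$. Then $\pi G(\A)$ is open
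in $G''(\A)$, and every Borel function $f\ge0$ on $C_G$ satisfies
\[ \int_{C_G}f(x)\,dx=
   \int_{\pi G(\A)/\pi G(\Q)}\Bigl(\int_{C_{G'}}f(xy)\,dy\Bigr)\,d\pi(x), \]
where all three measures are induced by Tamagawa measures.
\end{lemma}

\begin{proof}
Each map $G(\Q_v)\to G''(\Q_v)$ is a submersion and hence open. By the
hypothesis, $G(\A)\to G''(\A)$ is open too. Choose forms with
$\omega=\omega'\wedge\pi^*\omega''$. By Fubini's theorem, integrating against
$\omega_v$ amounts to integrating against $\omega'_v$ along the fibres and then
against $\omega''_v$ over the image. The factors $L_p(1,\cdot)$ and
$\rho(\cdot)$ are multiplicative in the sequence, because
$\widehat G\otimes\C\simeq(\widehat{G'}\oplus\widehat{G''})\otimes\C$. For
almost all $p$, the sequence of $\Z_p$-points is exact and its terms have mass
one. Therefore
\[ \int_{G(\A)}\varphi(x)\,dx=
   \int_{\pi G(\A)}\Bigl(\int_{G'(\A)}\varphi(xy)\,dy\Bigr)\,d\pi(x) \]
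for characteristic functions $\varphi$ of basic open sets. Both sides are Haar
integrals, so this holds for all Borel $\varphi\ge0$. Take for $\varphi$ the
restriction of $f$ to a fundamental domain for $G(\Q)$, so that
$\sum_{\gamma\in G(\Q)}\varphi(x\gamma)=f(x)$. Folding the inner integral by
$G'(\Q)$ and the outer one by $\pi G(\Q)=G(\Q)/G'(\Q)$ gives the formula.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Put $F:=K^+$, $T:=T^{K,\Q}$, $T_1:=T^K_1$ and $\delta(x):=x/\bar x$. We use the
following textbook facts about a quadratic field extension $L/E$.
\begin{enumerate}
\item[(a)] (Hilbert's Theorem 90) In characteristic zero, each element of $L$ of
norm one is $y/\bar y$ for some $y\in L^\times$.
\item[(b)] If $L/E$ is an unramified extension of $p$-adic fields, then each
unit of $E$ is the norm of a unit of $L$ \cite[Chapter V, \S2]{serre}.
\item[(c)] (Hasse norm theorem) If $E$ is a number field, then an element of
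$E^\times$ that is the norm of an idele of $L$ is the norm of an element of $L$
\cite[p.~195]{lang}.
\end{enumerate}
Facts (a) and (b) also hold for the split algebra $L=E\times E$, since
$(z,z^{-1})=\delta(z,1)$ and $z=N(z,1)$.

\subsection{Two exact sequences of tori}
Over $\overline\Q$, the torus $T^K$ is a product of copies of $\Gm^2$, on each
of which conjugation exchanges the coordinates. Hence the sequences
\begin{equation}\label{eq:tori}
 1\to T^F\to T^K\xrightarrow{\ \delta\ }T_1\to1,\qquad\qquad
 1\to T_1\to T\xrightarrow{\ N\ }\Gm\to1
\end{equation}
are exact. For every subtorus $G\subset T^K$ we have
$G(\Z_p)=G(\Q_p)\cap(O_K\otimes\Z_p)^\times$, because $(O_K\otimes\Z_p)^\times$
is compact and contains all compact subgroups of $T^K(\Q_p)$.

\begin{lemma}\label{h90}
\leavevmode
\begin{enumerate}
\item[(1)] For $p\notin S$ we have $\delta(T^K(\Z_p))=T_1(\Z_p)$ and
$N(T(\Z_p))=\Z_p^\times$.
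\item[(2)] The map $\delta:T^K(R)\to T_1(R)$ is surjective for $R=\Q$, $\A_f$
and $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), $\delta$ is surjective on points over $\Q$, $\R$ and every $\Q_p$. Let
$p\notin S$, and let $\delta(y)\in T_1(\Z_p)$ with $y\in T^K(\Q_p)$. Then $y$
and $\bar y$ generate the same fractional ideal of $O_K\otimes\Z_p$. As $K/F$ is
unramified above $p$, this ideal has a generator $b\in T^F(\Q_p)$. So
$y/b\in T^K(\Z_p)$ and $\delta(y/b)=\delta(y)$. This proves the first equality
in (1), and (2) follows. By (b), each element of $\Z_p^\times$ is the norm of a
unit of $O_K\otimes\Z_p$, and such a unit lies in $T(\Z_p)$.
\end{proof}

In particular, Lemma~\ref{fubini} applies to both sequences in \eqref{eq:tori}.
Now recall the decompositions $\A_f^\times=\Q_{>0}\times\Zh^\times$ and
$C_\Q=\R_{>0}\times\Zh^\times$. Define
\[ u:T(\A_f)\to\Zh^\times,\qquad
   u(x):=\text{the $\Zh^\times$-component of }N(x),\qquad H:=u(T(\A_f)). \]
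The homomorphism $u$ is trivial on $T(\Q)$, since norms from $K^\times$ are
totally positive, and it agrees with $N$ on $U_T$.

\begin{lemma}\label{image}
\leavevmode
\begin{enumerate}
\item[(1)] The natural map $N(T(\A))/N(T(\Q))\to C_\Q$ is injective, with image
$\R_{>0}\times H$.
\item[(2)] We have $[\Zh^\times:H]=n_K$ and
$[H:N(U_T)]=n_K^{-1}\prod_{p\in S}e_{T,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\Q^\times\cap N(T(\A))$ equals $N(\gamma)$ for some
$\gamma\in K^\times$, by (c) applied to each $K_i$. Since $N(\gamma)$ is
rational, $\gamma\in T(\Q)$. This proves injectivity. The image is
$\R_{>0}\times H$ because $N(T(\R))=\R_{>0}$, and its index in $C_\Q$ is $n_K$
by definition. Finally, $N(U_T)\subset H$ has index $\prod_{p\in S}e_{T,p}$ in
$\Zh^\times$ by Lemma~\ref{h90}(1). This index is finite, as $N(T(\Z_p))$
contains the squares of $\Z_p^\times$.
\end{proof}

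\subsection{Calculation of a volume}

\begin{lemma}\label{volume}
The group $C_{T_1}$ has volume $2^r$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fubini} to $\delta$, with $f$ the characteristic function of
$\ell_K^{-1}([0,1]^r)$. The left side is $1$ by \eqref{eq:tau} and
\eqref{eq:cnf}. For $y\in C_F$ we have $\ell_K(xy)=\ell_K(x)+2\ell_F(y)$. So the
inner integral is the volume of the preimage under $\ell_F$ of a cube of side
$1/2$, which is $2^{-r}$ for every $x$. By Lemma~\ref{h90}(2), the outer
integral runs over all of $C_{T_1}$. Hence $1=2^{-r}\vol(C_{T_1})$.
\end{proof}

\subsection{Calculation of class groups}
Let $I_K\supset P_K$ be the groups of invertible and of principal fractional
ideals of $O_K$, so that $\Cl(K)=I_K/P_K$. We view the corresponding groups
$I_F\supset P_F$ as subgroups of $I_K$. Let
$J:=\{\mathfrak a\in I_K:\bar{\mathfrak a}=\mathfrak a\}$ be the group of
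ambiguous ideals, and write $(x)$ for the ideal of a finite idele $x$ of $K$.

\begin{lemma}\label{classT1}
There is an exact sequence
\[ 1\to\mu_K/\delta(O_K^\times)\to J/P_F\to\Cl(K)\to\Cl(T_1)\to1, \]
whose first two terms have orders $2^r/Q$ and $2^th_F$.
\end{lemma}

\begin{proof}
For a finite idele $x$, we have $\delta(x)\in U_{T_1}$ if and only if
$(x)\in J$. By Lemma~\ref{h90}(2), the rule $(x)\mapsto\delta(x)$ is therefore
an isomorphism $I_K/J\simeq T_1(\A_f)/U_{T_1}$, and it carries the image of
$P_K$ onto that of $T_1(\Q)$. So $\Cl(T_1)\simeq I_K/JP_K$, which is the
cokernel of $J/P_F\to\Cl(K)$.

The kernel of the latter map is $(J\cap P_K)/P_F$. For $y\in K^\times$ we have
$(y)\in J$ if and only if $\delta(y)\in O_K^\times\cap T_1(\Q)$. This
intersection is $\mu_K$, since an algebraic integer whose conjugates all have
absolute value one is a root of unity. Every element of $\mu_K$ is of the form
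$\delta(y)$, by (a). Moreover $(y)\in P_F$ if and only if
$y\in F^\times O_K^\times$, that is, $\delta(y)\in\delta(O_K^\times)$. Hence
$(J\cap P_K)/P_F\simeq\mu_K/\delta(O_K^\times)$.

On $O_K^\times$ the map $\delta$ has kernel $O_F^\times$, and on $\mu_K$ it is
squaring. So $[\delta(O_K^\times):\mu_K^2]=Q$. Also $[\mu_K:\mu_K^2]=2^r$, since
$\mu_K$ is a product of $r$ cyclic groups of even order. This gives the first
order. The group $J$ is free with one generator for each prime $\grp$ of $F$,
namely $\grp O_K$ if $\grp$ is unramified and its square root otherwise. So
$[J:I_F]=2^t$, which gives the second order.
\end{proof}

\begin{lemma}\label{classT}
There is an exact sequence
\[ 1\to\Cl(T_1)\to\Cl(T)\xrightarrow{\ u\ }H/N(U_T)\to1 . \]
\end{lemma}

\begin{proof}
The map induced by $u$ is well defined and surjective, and it kills the image of
$\Cl(T_1)$. A class in its kernel has a representative $x$ with $u(x)=1$, that
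is, $N(x)\in\Q_{>0}$. This positive number is also a norm from $T(\R)$. By
Lemma~\ref{image}(1) it equals $N(\gamma)$ with $\gamma\in T(\Q)$, and then
$x/\gamma\in T_1(\A_f)$ represents the same class.

For injectivity, suppose that $x\in T_1(\A_f)$ equals $\gamma k$ with
$\gamma\in T(\Q)$ and $k\in U_T$. Then $N(k)=u(x)=1$, so $k\in U_{T_1}$ and
$\gamma\in T_1(\Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(1) As $T_1(\R)$ is compact, $T_1$ has no nontrivial character over $\Q$. So
every character of $T$ over $\Q$ factors through $N$, and we may take
$\ell_T=\ell_\Q\circ N$. Apply Lemma~\ref{fubini} to $N:T\to\Gm$, with $f$ the
characteristic function of $\ell_T^{-1}([0,1])$. The left side is $\tau(T)$. The
inner integral is $2^rf(x)$ by Lemma~\ref{volume}. By Lemma~\ref{image} the
outer integral runs over $\R_{>0}\times H$. With $X:=\exp([0,1])$ we get
\[ \tau(T)=2^r\vol(X\times H)=\frac{2^r}{n_K}\vol(X\times\Zh^\times)
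   =\frac{2^r}{n_K}\,\tau(\Gm)=\frac{2^r}{n_K}. \]

(2) Taking orders in Lemmas~\ref{classT} and~\ref{classT1}, and using
Lemma~\ref{image}(2), we get
\[ h(T)=\frac{\prod_{p\in S}e_{T,p}}{n_K}\cdot h(T_1),\qquad
   h(T_1)=\frac{h_K\cdot(2^r/Q)}{2^th_F}
   =\frac{h_K}{h_F}\cdot\frac1{2^{t-r}Q}. \]
These are the two equalities in (2). \qed

\begin{remark}
Lemmas~\ref{classT1} and~\ref{classT} splice into one exact sequence
\[ 1\to\frac{\mu_K}{\delta(O_K^\times)}\to\frac{J}{P_F}\to\Cl(K)
   \xrightarrow{\ \delta\ }\Cl(T)\xrightarrow{\ u\ }
   \frac{\Zh^\times}{N(U_T)}\to\frac{\Zh^\times}{H}\to1 . \]
Its terms have orders $2^r/Q$, $2^th_F$, $h_K$, $h(T)$, $\prod_{p\in S}e_{T,p}$
and $n_K$, which accounts for every factor in Theorem~\ref{main}(2). For an
imaginary quadratic field one has $T=T^K$, the map $\delta$ is squaring on
$\Cl(K)$, and the sequence is that of Gauss's genus theory.
\end{remark}

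\section{The norm theorem for CM extensions}\label{sec:norm}

Fact (c) entered only through Lemma~\ref{image}(1), and only for the extensions
$K_i/K_i^+$. In particular Lemma~\ref{volume} does not depend on it. We now
deduce this case of (c) from Lemma~\ref{volume}, so that Theorem~\ref{main}
requires no class field theory. The one further input is Hecke's theorem that
the $L$-function of a nontrivial idele class character of finite order is entire
\cite[Section 4]{tate}. The link between the norm theorem and Tamagawa numbers
is due to Ono \cite[Section 6]{ono63}, and the estimate below is Weber's
classical proof of the second inequality.

\begin{prop}\label{hasse}
If $K$ is a CM field and $F=K^+$, then
$F^\times\cap N(\A_K^\times)=N(K^\times)$.
\end{prop}

\begin{proof}
Put $\Sigma:=(F^\times\cap N(\A_K^\times))/N(K^\times)$, and let $D$ be the
image of $N(\A_K^\times)$ in $C_F$. By (b), Lemma~\ref{fubini} applies to
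$1\to T_1\to T^K\to T^F\to1$, so $D$ is open. Since $\ell_F(D)=\R$ and
$\ker\ell_F$ is compact, the index $m:=[C_F:D]$ is finite, and
$D\cap\ell_F^{-1}([0,1])$ has volume $1/m$. The map
$N(\A_K^\times)/N(K^\times)\to D$ is a covering with kernel $\Sigma$, and
$\ell_K=\ell_F\circ N$. For the characteristic function of
$\ell_K^{-1}([0,1])$, Lemmas~\ref{fubini} and~\ref{volume} thus give
\[ 1=2\,|\Sigma|/m . \]
It remains to show that $m\le2$.

Let $Z(s)$ be the product of the $L$-functions of the $m$ characters of $C_F/D$,
omitting the Euler factors at the primes that ramify in $K$. By Hecke's theorem
and the simple pole of $\zeta_F$, we have $Z(s)=O((s-1)^{-1})$ as $s\to1^+$. Let
$\grp$ be a prime of $F$ unramified in $K$, with residue field of order
$q_\grp$. The units at $\grp$ map into $D$ by (b). If a uniformizer at $\grp$
has order $d$ in $C_F/D$, then the Euler factor of $Z(s)$ at $\grp$ is
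$(1-q_\grp^{-ds})^{-m/d}\ge1$, and $d=1$ when $\grp$ splits in $K$. Hence, for
$s>1$,
\[ Z(s)\ge P(s)^m,\qquad
   P(s):=\prod_{\grp\text{ split}}(1-q_\grp^{-s})^{-1}. \]
The ratio $\zeta_K(s)/P(s)^2$ is bounded for $s>1$, as the inert primes
contribute at most $\zeta_F(2)$ and finitely many primes ramify. Since $\zeta_K$
has a pole at $s=1$, we obtain $Z(s)\ge c\,(s-1)^{-m/2}$ as $s\to1^+$, for some
$c>0$. So $m\le2$, and $\Sigma$ is trivial.
\end{proof}

\end{document}
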